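\documentstyle[prb,aps]{revtex}
\begin{document}
\widetext

\title{Exact stripe ground state of dilute holes with Coulomb and dipolar interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state of the quasiclassical model of holes in a layered antiferromagnet, introduced by Stojkovi\'c {\it et al.}, is determined exactly at low doping. The holes move in the continuum and interact through the unscreened Coulomb force, a short-range attraction and a magnetic dipolar force. Below an explicit threshold in the magnetic couplings, the ground state is proved to be a weakly sheared triangular crystal of straight rows, with dipoles that point along the rows and reverse from each row to the next. No anisotropy is needed to select this state. The proof covers all periodic configurations, is uniform in the size and shape of the box, and bounds the energy cost of defects. The threshold is sharp in the dilute limit. Just above it, for a purely dipolar attraction, almost all holes bind into loops of three. The argument uses the recently constructed Fourier bounds for Gaussian interactions in the plane.
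\end{abstract}

\section{introduction}

Holes doped into layered transition metal oxides often order into stripes. Such order has been seen in nickelates\cite{chen} and in cuprates.\cite{tranquada} It appears in mean-field solutions of Hubbard models,\cite{zaanen} and it has also been attributed to phase separation frustrated by the Coulomb force.\cite{emery}

Stojkovi\'c {\it et al.}\cite{prl,source} studied the role of the Coulomb force in a classical model. There the antiferromagnetic (AF) background is replaced by a short-range attraction and by the dipolar interaction of Shraiman and Siggia.\cite{ss} Their simulations gave four phases: a Wigner crystal, diagonal stripes with parallel dipoles, a grid, and clumps. An array of parallel stripes with alternating dipoles appeared when an anisotropy was added. They also found many metastable states, so annealing cannot certify which pattern is the ground state. Later studies of similar particle models were also numerical.\cite{reichhardt}

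Rigorous results are more limited. Stripe ground states have been proved for Ising and continuum models whose repulsion decays much faster than $1/r$.\cite{gs} Theil proved planar crystallization for a class of short-range potentials.\cite{theil} The Coulomb case was settled only in 2026. A computer-assisted construction by OpenAI\cite{openai} established the universal optimality of the triangular lattice conjectured by Cohn and Kumar,\cite{ck} which implies that the Wigner crystal minimizes the Coulomb energy.\cite{ps} Faulhuber and Petersen proved uniqueness for Gaussian interactions.\cite{fp} Muratov and Simon treated the one-component plasma directly.\cite{ms1,ms2} In Ref.\ \onlinecite{ms2} they also bound the number of defects, and show that the crystal survives a deformation of the box of a size that depends on the particle number. Crystallization of a fixed number of small charged droplets has been proved as well.\cite{drop}

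These results concern isotropic interactions. For the hole model they cover the case in which both magnetic couplings vanish. The dipolar force raises two further difficulties. It shears the crystal, so the bounds that are sharp for the triangular lattice are no longer sharp. It also contributes an energy proportional to the volume, which in a large box exceeds the cost of a grain boundary. We deal with both by bounding the Coulomb energy by local terms that can be expanded about the {\em sheared} crystal. Every error is then proportional to the amount of disorder, and none to the volume.

We obtain two results. ({\em i}) At low doping, and up to an explicit threshold in the couplings, the unique ground state is a crystal of antiphase dipolar stripes. ({\em ii}) The threshold is sharp in the dilute limit, where the stripe crystal gives way to loops of three holes. To our knowledge the first is the only exact ground state known for this model with the magnetic interactions present.

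Section \ref{sec:model} defines the model. Section \ref{sec:results} states the results, and Sec.\ \ref{sec:conclusions} discusses their scope. The proofs are in the appendices.

\section{model}
\label{sec:model}

Each hole has a position $x_i$ in the plane and a unit dipole at an angle $\phi_i$. Two holes whose separation has length $r$ and direction $\theta$ interact through\cite{source}
\begin{equation}
V=\frac{Q}{r}-U,\qquad U=Ae^{-r/a}+B\cos(2\theta-\phi_1-\phi_2)\,e^{-r/\xi}.
\label{V}
\end{equation}
Here $Q=q^2/\epsilon$, $A,B\ge0$, $\xi$ is the AF correlation length, and $0<a\le\xi$.

A configuration consists of $N$ holes in a periodic box $\Omega$, which may be any parallelogram. The density $n=N/|\Omega|$ is fixed and there is a uniform neutralizing background. With $\rho(k)=\sum_ie^{ik\cdot x_i}$, the energy of a kernel $K$ is
\begin{equation}
E[K]=\frac12\sum_{i\in\Omega}\sum_{j\ne i}K(x_i-x_j)-\frac{Nn}{2}\hat K(0)
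=\frac1{2|\Omega|}\sum_{k\ne0}\hat K(k)|\rho(k)|^2-\frac N2K(0),
\label{E}
\end{equation}
where $j$ includes the periodic images. The two forms agree by Poisson summation. As in the Ewald method, $E[Q/r]$ uses the first form for the short-range part and the second for the long-range part. The total energy is $H=E[Q/r]-\sum_{\rm pairs}U$.

Let $\ell=(2/\sqrt3n)^{1/2}$ be the spacing of the triangular lattice of density $n$. Its Coulomb energy per hole is $-MQ/\ell$, with $M\approx2.1067$.\cite{bm} The magnetic couplings enter through
\begin{equation}
J=Be^{-\ell/\xi},\qquad
\beta=\max_{r>0}\frac rQ\left(Ae^{-r/a}+Be^{-r/\xi}\right).
\label{beta}
\end{equation}
The maximum is attained at some $r_*\in[a,\xi]$. For $A=0$ we have $r_*=\xi$ and $\beta=B\xi/eQ$. Where $Q$ and $\ell$ are not shown, we use units $Q=\ell=1$. The area per hole is then $\omega=\sqrt3/2$, and low doping means small $\xi$.

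\section{results}
\label{sec:results}

\subsection{The stripe crystal}

Let $\Lambda$ be the triangular lattice generated by unit vectors $e_1,e_2,e_3$ at $120^\circ$ to one another, with $e_1=(1,0)$. For $v\in\Lambda$ put $(-1)^v=1$ on even horizontal rows and $(-1)^v=-1$ on odd rows. The state $S(\eta)$ has
\begin{equation}
\mbox{holes at } {\rm diag}(e^\eta,e^{-\eta})\,v,\qquad \mbox{dipoles } (-1)^ve_1 .
\end{equation}

We first fix $\eta$, for $\beta\le2$ and small $\xi$. Then $Aa$ and $B\xi$ are at most $2e$, so the magnetic lattice sums are exponentially small in $1/\xi$. Averaging over sixfold rotations shows that the strain multiplies $\sum|v|^{-m}$ by $1+m(m-2)\eta^2/4+O(\eta^3)$. Continuation to $m=1$ gives the Coulomb energy $-M+M\eta^2/4+O(\eta^3)$. By the same symmetry the $A$ term has no part linear in $\eta$.

The nearest-neighbor dipolar energy is $-Be^{-r_1/\xi}+2Be^{-r_2/\xi}\cos2\theta_2$. To first order $r_1=1+\eta$, $r_2=1-\eta/2$ and $\theta_2=\pi/3-\sqrt3\eta/2$, so this energy is $-2J+J(3+1/2\xi)\eta$. Further neighbors are exponentially smaller. The energy per hole of $S(\eta)$ therefore has exactly one stationary point with $|\eta|\le J/\xi$. In physical units it is
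\begin{equation}
\eta_*=-\frac{J\ell}{MQ}\left(\frac\ell\xi+6\right)[1+o(1)],
\label{eta}
\end{equation}
with a correction exponentially small in $\ell/\xi$. We call $S(\eta_*)$ the {\em stripe crystal} and write $e_*$ for its energy per hole. It lies $2J[1+o(1)]$ below the Wigner crystal at $B=0$. For $B=0$ we have $\eta_*=0$.

Next we define a measure of disorder. Let $\delta$ be a small numerical constant, fixed in Appendix \ref{app:coulomb}. A hole is {\em regular} if
\begin{itemize}
\item exactly six other holes lie within distance $3/2$ of it,
\item their distances from it are within $\delta$ of 1, and
\item the angles between successive ones are within $\delta$ of $\pi/3$.
\end{itemize}
These seven holes form its {\em hexagon}, which has six spokes and six rim bonds. A hole is {\em $R$-interior} if all holes within distance $100R$ of it are regular, and {\em interior} if this holds for $R=1$.

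Near an interior hole $i$ the holes can be labeled $y(v)$, $v\in\Lambda$, with $y(0)=x_i$, in a way that preserves bonds and orientation (Appendix \ref{app:local}). Of the six such charts we take the one in which $y(e_1)$ is the neighbor closest in direction to the dipole at $x_i$. Ties are broken by any fixed rule.

Let $1+s_b$ be the length of bond $b$, and $1+\bar s_b$ its length in the stripe crystal. Let the tilt $t_v\in(-\pi,\pi]$ be the angle from $(-1)^v[y(v+e_1)-y(v-e_1)]$ to the dipole at $y(v)$. Define
\begin{equation}
D=\sum_{i\ {\rm irregular}}(1+|V_i|+m_i)+\sum_{i\ {\rm interior}}D_i,\qquad
D_i=\sum_b(s_b-\bar s_b)^2+J\sum_vt_v^2 .
\label{D}
\end{equation}
Here $|V_i|$ is the area of the Voronoi cell and $m_i$ is the number of other holes within distance $1/2$. The sums in $D_i$ run over the hexagon of $i$.

\medskip\noindent{\bf Theorem 1.} {\em There are numerical constants $C_1,c_1>0$ such that, if
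\begin{equation}
\beta+C_1\,\xi/\ell\le1,
\label{region}
\end{equation}
then every configuration of density $n$, for every $N$ and every box, satisfies
\begin{equation}
H\ge Ne_*+c_1D.
\label{main}
\end{equation}
For $B>0$, $H=Ne_*$ holds only for the stripe crystal, up to translations and rotations. For $B=0$ it holds only for the triangular lattice.}
\medskip

Thus for any couplings with $\beta<1$ and any sufficiently low doping, the stripe crystal is the unique ground state in every box that it fits.

It also gives the thermodynamic limit for boxes of any fixed shape. A strain $O(N^{-1/2})$ fits the crystal into such a box with $N-O(\sqrt N)$ holes. Add the missing holes at random. The periodic Coulomb potential has zero mean, so the average energy is at most $Ne_*+O(\sqrt N)$. By Eq.\ (\ref{main}), the ground state then has $H/N\to e_*$ and $D=O(\sqrt N)$.

Within the region (\ref{region}) this settles the phase diagram of Ref.\ \onlinecite{source}. The sixfold symmetry of the Wigner crystal is broken for every $B>0$, and the holes move closer together along the rows. The ferro-dipolar, grid and clumped states are never ground states. The numerical observation that $A$ alone produces no stripes is exact.

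On a rigid triangular lattice, the alternating dipole pattern is the known stripe state of bond-dependent exchange.\cite{spin} Theorem 1 shows that it persists when the holes are free to take any positions, and it determines those positions.

\subsection{Boundary of the stripe phase}

A {\em loop} is an equilateral triangle of holes whose dipoles circulate along the circumscribed circle. The cosine in Eq.\ (\ref{V}) equals 1 on all three of its sides.

\medskip\noindent{\bf Theorem 2.} {\em Let $\xi/\ell$ be sufficiently small.

(a) If $1-1.5\,r_*/\ell\le\beta\le2$, a triangular crystal of loops has lower energy than the stripe crystal.

(b) Let $A=0$ and $1<\beta\le\beta_1$, where $\beta_1>1$ is a numerical constant. Put $V_{\min}=\min_r(Q/r-Be^{-r/\xi})$. The lowest energy per hole is $V_{\min}+O(Q/\ell)$ and lies below $V_{\min}$. In every configuration with $H\le NV_{\min}$, all but a fraction $O[\xi/(\beta-1)\ell]$ of the holes belong to disjoint triangles with sides between $0.9\xi$ and $1.1\xi$.}
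\medskip

For $A=0$, condition (\ref{region}) is therefore optimal apart from the value of $C_1$. The stripe phase ends at a coupling $B_c$ with
\begin{equation}
1-C_1\frac\xi\ell\;\le\;\frac{B_c\,\xi}{eQ}\;\le\;1-1.5\,\frac\xi\ell .
\end{equation}
So $B_c\to eq^2/\epsilon\xi$ as $n\to0$, where $e=2.718\ldots$, and the correction is of order $\sqrt n$. In this limit the energy per hole is 0 below $B_c$ and $V_{\min}\le-(\beta-1)Q/\xi$ just above it. The limiting transition is of first order.

\section{conclusions}
\label{sec:conclusions}

We have found the exact low-doping ground state of the quasiclassical hole model for all couplings below the binding threshold $\beta=1$. It is a crystal of antiphase dipolar stripes, which breaks rotational symmetry with no help from the host lattice. Inequality (\ref{main}) shows that vacancies, grain boundaries and walls between stripe orientations cost energy in a system of any size.

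The result has limits. The constant $C_1$ comes from compactness arguments and has not been evaluated. We therefore make no claim at the 15\% doping used in the simulations, or about the grid phase found there. In our regime the dipolar order is complete, but the charge anisotropy (\ref{eta}) is small. We have not determined how the loops order beyond the threshold. Finally, Theorem 1 relies on the Gaussian bounds of Ref.\ \onlinecite{openai}, which are stated in Appendix \ref{app:coulomb}.

\appendix

\section{Local expansion of the energy}
\label{app:local}

Appendices \ref{app:local}--\ref{app:magnetic} prove Theorem 1. The letters $C,c,p$ denote positive numerical constants that may change from line to line. The symbols $O$ and $o$ refer to $\xi\to0$, with the splitting of $1/r$ in Appendix \ref{app:coulomb} held fixed. They are uniform in the configuration, the box and the couplings. Sums per box may be computed as averages over large squares of the periodic extension, so ranges longer than the box cause no difficulty.

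Put $\sigma=J/\xi$, so that $|\bar s_b|\le C\sigma$. Since $J\le(e/\xi)e^{-1/\xi}$, we have $\sigma=o(1)\sqrt J$. When $B=0$, the tilts and the vector $\lambda^1$ below are omitted.

\subsection{Charts}

Let $i$ be $R$-interior. The Voronoi cell of a regular hole is determined by its six neighbors. The disk of radius $99R$ about $x_i$ is therefore tiled by nearly equilateral Delaunay triangles, six at each vertex. Map them affinely, one after another, onto the triangles of $\Lambda$. The map is single valued because the disk is simply connected, and for small $\delta$ it changes lengths locally by at most a factor 2.

Lifting radial segments gives an inverse $y$ on $|v|\le49R$, with
\[
|v-v'|/2\le|y(v)-y(v')|\le2|v-v'|.
\]
Its image contains the disk of radius $24R$ about $x_i$. This is the chart. Charts of this kind were used by Theil.\cite{theil}

For $R\ge2$, call the sites and bonds in $|v|\le10R$ the {\em patch} of $i$. All its holes are interior. Collect its variables in $z^i=(s_b,\sqrt J\,t_v)$, and let $\bar z=(\bar s_b,0)$.

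There is a constant $c_0>0$ such that $D_j<c_0J$ forces the dipoles of the neighbors of $j$ to select the row direction of $j$. Their charts then agree with that of $j$, up to a translation and the inversion $v\to-v$. Neither operation changes $s_b-\bar s_b$ or $t_v$. In particular, for $B>0$, $D=0$ holds only for the stripe crystal.

Call a hole {\em flawed} if it is irregular, or if it is interior with $D_j\ge c_0J$. We claim that
\begin{equation}
|z^i-\bar z|^2\le CR^2\sum_{j\in{\rm patch}}D_j .
\label{patch}
\end{equation}
If the patch has no flawed hole, all its charts agree and the claim is immediate. Otherwise the left side is at most $2\sum D_j+CR^2(\sigma^2+J)$, and the flawed hole gives $c_0J\le\sum D_j$.

The bond lengths determine the geometry of the patch. For each $|v|\le4R$, fix a chain of at most $C(1+|v|)$ adjacent triangles that begins with the hexagon of 0 and ends with that of $v$. Lay these triangles down with the given side lengths. This gives the position of $y(v)$ and the row direction there, relative to those at $x_i$.

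Both are smooth functions on the whole cube $|s_b|\le C\delta$. Their first two derivatives are at most $CR^p$, because they come from composing at most $CR$ rigid motions. A local energy can thus be written as a function $\psi(z)$. Our local energies are unchanged when the chart is inverted and all dipoles are reversed, so we average $\psi$ over $v\to-v$. If the energy involves neither the dipoles nor the choice of chart, we average over all six rotations.

\subsection{Summation over holes}

For an interior hole let $\zeta_i$ have four components. The first three are the means of $s_b-\bar s_b$ over the two spokes $\pm e_j$, for $j=1,2,3$. The fourth is $\sqrt J\,t_0$. Put $Z=\sum_i\zeta_i$.

Let $G$ be a function of the configuration, with value $g$ per hole in the stripe crystal. We call $G$ a {\em remainder of size} $\kappa$ if
\begin{equation}
G\ge Ng+\tau\cdot Z-\kappa D
\label{rem}
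\end{equation}
for some $\tau$, with $|\tau|\le\kappa$, that is independent of the configuration and of the box. Sizes add when remainders are added. A function that is bounded below by a remainder, with equality in the stripe crystal, is a remainder of the same size.

\medskip\noindent{\bf Lemma 1.} {\em Let $R\ge2$, and let $N_i$ count the holes within distance $2R$ of $x_i$, including $i$. Suppose that $\Psi_i=g$ in the stripe crystal, that
\begin{equation}
\Psi_i\ge g+(\lambda^0+\lambda^1)\cdot(z^i-\bar z)-\kappa|z^i-\bar z|^2
\end{equation}
for $R$-interior $i$, and that $\Psi_i\ge-\kappa N_i$ for all other $i$. Suppose that $\lambda^0$ has only bond components and is invariant under rotation by $\pi/3$, and that $\lambda^1$ is invariant under inversion. If $|g|\le\kappa$, $|\lambda^0|\le\kappa$ and $|\lambda^1|\le\kappa\sqrt J$, then $\sum_i\Psi_i$ is a remainder of size $CR^p\kappa$.}

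\medskip\noindent{\em Proof.} Divide the plane into squares of diameter less than $1/2$. If a square holds $\nu\ge2$ holes, they are all irregular and contribute at least $\nu^2$ to $D$. Hence $\sum\nu^2\le CR^2D$, where the sum is over squares within $103R$ of an irregular hole. Applying $2\nu\nu'\le\nu^2+\nu'^2$ to pairs of squares gives
\begin{equation}
\sum_{i\ {\rm not}\ R\mbox{\scriptsize-interior}}N_i\le CR^4D .
\label{count}
\end{equation}
This controls the holes that are not $R$-interior. The quadratic terms are controlled by Eq.\ (\ref{patch}).

It remains to sum the linear terms. Define $\tau^0$ and $\tau^1$ by adding the components of $\lambda^0$ and $\lambda^1$ over the bonds of each direction and over the sites.

Consider a bond with no irregular hole within $200R$. One chart labels all the holes whose patches contain it. Their own charts differ from this one by translations and by rotations, and the rotations leave $\lambda^0$ unchanged. The total coefficient of its $s_b$ in $\sum_i\lambda^0\cdot(z^i-\bar z)$ is therefore the sum of $\lambda^0$ over one bond direction. This is also its coefficient in $\tau^0\cdot Z$. The terms in $\bar s$ agree hole by hole. At most $CR^2D$ bonds and holes remain, so the two expressions differ by at most $CR^p\kappa D$.

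For $\lambda^1$ the same argument applies to every bond and site with no flawed hole within $200R$. There the charts differ only by translations and inversion. There are at most $CD/J$ flawed holes, so at most $CR^pD/J$ terms are left over. Each is bounded by $CR^p\kappa\sqrt J\,|x|$, where $x$ is a component of some $z^i-\bar z$ or $\zeta_i$. By $2\sqrt J|x|\le J+x^2$ and Eq.\ (\ref{patch}), their sum is at most $CR^p\kappa D$. This proves Eq.\ (\ref{rem}) with $\tau=\tau^0+\tau^1$.
\medskip

For interactions of infinite range we use a smooth dyadic partition $1=\sum_R\chi_R(r)$, $R=2,4,8,\ldots$ Each $\chi_R$ vanishes for $r\ge R$, and for $R\ge4$ it also vanishes for $r\le R/4$.

Let $W$ be a smooth radial function. Apply Lemma 1 to $\frac12\sum_j(\chi_RW)(x_j-x_i)$, using Taylor's theorem with $\lambda^0=\nabla\psi(0)$ and $\lambda^1=\nabla\psi(\bar s)-\nabla\psi(0)$. The bound on $\lambda^1$ holds because $\sigma\le\sqrt J$. Summing over $R$ shows that
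\begin{equation}
\sum_{\rm pairs}W\ \mbox{ is a remainder of size }C\|W\|,\qquad
\|W\|=\sup_x(1+|x|)^{p_0}\left(|W|+|\nabla W|+|\nabla\nabla W|\right),
\label{W}
\end{equation}
where $p_0$ is a fixed large integer.

Terms that are not small are handled by positivity.

\medskip\noindent{\bf Lemma 2.} {\em Let $\psi(s)\ge0$ be a fixed function of finitely many bond strains, smooth near 0, with $\psi(0)=0$. Then $\psi(\bar s)=O(\sigma^2)$, $\nabla\psi(\bar s)=O(\sigma)$, and}
\begin{equation}
\psi(s)\ge\psi(\bar s)+\nabla\psi(\bar s)\cdot(s-\bar s)-O(\sqrt\sigma)\,|s-\bar s|^2 .
\end{equation}

\noindent{\em Proof.} At 0 the gradient vanishes and the Hessian is nonnegative. If $|s-\bar s|\le\sqrt\sigma$, the Hessian is at least $-O(\sqrt\sigma)$ between $\bar s$ and $s$, and Taylor's theorem applies. If $|s-\bar s|>\sqrt\sigma$, a large enough constant in the last term makes the right side nonpositive.
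\medskip

Such a term satisfies the hypotheses of Lemma 1 at $R$-interior holes, with $\lambda^0=0$ and $\kappa=o(1)$.

\section{The Coulomb energy}
\label{app:coulomb}

We use two known results.

(I) If the points of a planar set are at least 1 apart, every Voronoi cell has area at least $\omega$. Equality holds only for the regular hexagon of inradius $1/2$.\cite{ft}

(II) For every $\nu>0$ there is a real radial Schwartz function $f$ with $f(x)\le e^{-\nu|x|^2}$ and $\hat f\ge0$. The first inequality is an equality at the nonzero points of $\Lambda$, and $\hat f$ vanishes at the nonzero reciprocal vectors. This is Lemma 6.2 of Ref.\ \onlinecite{openai}, rescaled; it is restated in Ref.\ \onlinecite{fp}.

\subsection{Short distances}

For a large constant $\alpha$ put
\begin{equation}
u(r)=\frac{{\rm erfc}(\sqrt\alpha\,r)}{r}=\int_\alpha^\infty\frac{e^{-\nu r^2}\,d\nu}{\sqrt{\pi\nu}},\qquad \mu=-u'(1).
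\end{equation}
For $\alpha\ge4$ and $0\le x\le1/2$ the integral gives
\begin{equation}
u(1)\le\frac\mu{2\alpha},\qquad -u'(1+x)\le\mu e^{-\alpha x},\qquad -u'(1-x)\ge\mu e^{\alpha x}.
\label{u}
\end{equation}
Let $\chi(r)$ decrease smoothly from 1 for $r\le5/4$ to 0 for $r\ge3/2$. Put $u_0=\chi\min\{u,u(1/2)\}$. Write $D=D_s+D_t$, where $D_t$ collects the tilt terms in Eq.\ (\ref{D}).

\medskip\noindent{\bf Lemma 3.} {\em There are constants $\delta,c>0$ such that, for every sufficiently large fixed $\alpha$, $\sum_{\rm pairs}u_0-c\mu D_s$ is a remainder of size $o(1)$.}

\medskip\noindent{\em Proof.} Let a regular hole have spokes of length $1+x_j$, separated by angles $\vartheta_j$. At $x=0$ its cell has area $\frac14\sum\tan(\vartheta_j/2)$, which is uniformly convex in the angles, and $\sum\vartheta_j=2\pi$. At the regular hexagon $\partial|V|/\partial x_j=1/(2\sqrt3)$. Expanding in $x$ and bounding the cross terms by squares gives
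\begin{equation}
|V|-\omega\ge\frac1{2\sqrt3}\sum x_j+c\sum(\vartheta_j-\pi/3)^2-C_0\sum x_j^2 .
\label{area}
\end{equation}
The constants $c$ and $C_0$ do not depend on $\delta$ when it is small. Fix $\delta$ small enough for Appendices \ref{app:local} and \ref{app:magnetic}, and so that $1/(8\delta)\ge\sqrt3C_0+1$.

Call a pair {\em close} if its distance is less than $1-\delta'$. We can choose $\delta'\in(0,\delta)$ so that a hole is regular whenever $|V_i|\le\omega+\delta'$ and there is no close pair within distance 4 of it.

To see this, take counterexamples with $\delta'\to0$. Their cells are convex, contain a disk of radius nearly $1/2$, and have area below $0.9$. They therefore lie within distance 2 of the hole and are determined by the holes within distance 4. Pass to a convergent subsequence. By (I), the limit has six neighbors on a regular unit hexagon, and every other point is then at distance at least $\sqrt3$. So the counterexamples are eventually regular, a contradiction.

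Let $N_c$ be the number of close pairs, and let $L$ be a large constant. Since $\sum_i(|V_i|-\omega)=0$,
\begin{equation}
\sum_{\rm pairs}u_0=3Nu(1)+L\mu N_c+\sum_i\Psi_i,
\end{equation}
where
\begin{equation}
\Psi_i=\frac12\sum_{j\ne i}\left[u_0(r_{ij})-L\mu\,{\bf 1}(r_{ij}<1-\delta')\right]-3u(1)+\sqrt3\mu(|V_i|-\omega).
\end{equation}

Take $\alpha\ge\max(1/\delta,4L/\delta'^2)$. By Eq.\ (\ref{u}), the quantity $u(1+x)-u(1)+\mu x$ is at least $\mu x^2/(4\delta)$ for $0\le x\le\delta$. It is at least $\mu\alpha x^2/2$ for $-\delta\le x\le0$. It thus remains at least $\mu x^2/(4\delta)$ after $L\mu$ is subtracted for $x<-\delta'$. Together with Eq.\ (\ref{area}) this gives
\begin{equation}
\Psi_i\ge c\mu\sum_{b\in{\rm hexagon}}s_b^2\qquad\mbox{for regular }i.
\label{reg}
\end{equation}

The same bound gives $u(1-\delta')\ge L\mu$, so every square bracket in $\Psi_i$ is nonnegative. An irregular hole with no close pair within distance 4 has $|V_i|>\omega+\delta'$ and $m_i=0$. For large $\alpha$ it therefore has $\Psi_i\ge c\mu(1+|V_i|)$.

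There are at most $CN_c$ other irregular holes, since holes that belong to no close pair are at least $1-\delta'$ apart. Each has $\Psi_i\ge\sqrt3\mu|V_i|-C\mu$. Also $\sum m_i\le2N_c$. For a large numerical constant $L$ we conclude that
\begin{equation}
L\mu N_c+\sum_{\rm irregular}\Psi_i\ge c\mu\sum_{\rm irregular}(1+|V_i|+m_i).
\end{equation}

Discard $\Psi_i\ge0$ for regular holes that are not interior. For interior holes write
\begin{equation}
\Psi_i-c\mu\sum_b(s_b-\bar s_b)^2=\Big[\Psi_i-c\mu\sum_bs_b^2\Big]+c\mu\sum_b\bar s_b(2s_b-\bar s_b).
\end{equation}
Regard the bracket as a function of the six spokes and five rim bonds, which determine the hexagon. By Eq.\ (\ref{reg}), Lemma 2 applies to it. The last sum is affine, with coefficients $O(\sigma)$. Lemma 1 with $R=2$ completes the proof.

\subsection{Long distances}

\noindent{\bf Lemma 4.} {\em For every $\kappa>0$ and all sufficiently large $\alpha$ one can write
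\begin{equation}
1/r=\chi u+\gamma+h*h+f_0+W
\label{split}
\end{equation}
with real radial functions that have the following properties. The function $\gamma\ge0$ is smooth, has compact support, and vanishes at the nonzero points of $\Lambda$. The function $\hat h$ is smooth, has compact support, and vanishes at the nonzero reciprocal vectors. The function $\hat f_0\ge0$ is integrable and supported in $|k|\le1$. Finally, $W$ is a Schwartz function with $\|W\|\le\kappa\mu$.}

\medskip\noindent{\em Proof.} The norm of $(1-\chi)u$ is at most $C\alpha^pe^{-25\alpha/16}$, while $\mu\ge e^{-\alpha}$. For large $\alpha$ this term can be put into $W$.

What remains is $\int_0^\alpha(\pi\nu)^{-1/2}e^{-\nu r^2}d\nu$. The part with $\nu<\nu_0$ has the positive transform $(2\pi/|k|)\,{\rm erfc}(|k|/2\sqrt{\nu_0})$. Cut this off smoothly between $|k|=1/2$ and $|k|=1$ to obtain $\hat f_0$. The discarded piece tends to zero in the Schwartz topology as $\nu_0\to0$.

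In the same topology, the integral over $[\nu_0,\alpha]$ is a limit of Riemann sums with positive weights. By (II), each such sum equals $\gamma_1+f$. Here $\gamma_1\ge0$ vanishes at the nonzero lattice points, and $\hat f\ge0$ vanishes at the nonzero reciprocal vectors. Cut off $\gamma_1$ at a large radius to obtain $\gamma$.

Since $\hat f$ is radial and nonnegative, it vanishes to second order on each reciprocal shell. On $|k|<2K$ we can therefore write $\hat f=\Pi^2F$. Here $\Pi$ is a polynomial in $|k|^2$ with a simple zero on each shell in that disk, and $F\ge0$ is smooth. Set
\[
\hat h=\chi(|k|/K)\,\Pi\,\sqrt{F+\kappa'} .
\]
Taking $K$ large and then $\kappa'>0$ small makes $\hat h^2-\hat f$ as small as desired. All the errors go into $W$. This proves the lemma.
\medskip

We now show that $E[f_0]$, $E[\gamma]$ and $E[h*h]$ are remainders of size $o(1)$.

By Eq.\ (\ref{E}), $E[f_0]\ge-Nf_0(0)/2$. Equality holds in the stripe crystal, whose charge density has no Bragg peak in $0<|k|\le1$. This use of a band-limited kernel follows S\"ut\H{o}.\cite{suto} For $E[\gamma]$, apply Lemmas 1 and 2 to $\frac12\sum_j\gamma(r_{ij})\ge0$.

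Up to a constant times $N$, we have
\[
E[h*h]=\frac12\int_\Omega\Phi^2,\qquad \Phi(x)=\sum_jh(x-x_j)-n\hat h(0).
\]
Let $\bar\Phi$ be this field in the stripe crystal. It is a finite Fourier sum whose wave vectors lie within $O(\sigma)$ of zeros of $\hat h$. Hence $\bar\Phi$ and its derivatives are $O(\sigma)$.

For an interior hole let $\bar\Phi_i$ be the copy of $\bar\Phi$ centered at $x_i$ and aligned with the row direction there. Then
\begin{equation}
\frac12\int_\Omega\Phi^2\ge\sum_{i\ {\rm interior}}\int_{V_i}\left(\bar\Phi_i\Phi-\frac12\bar\Phi_i^2\right),
\end{equation}
with equality in the stripe crystal.

Insert $h=\sum_R\chi_Rh$ in $\Phi$. The vertices of $V_i$ are smooth functions of the bond lengths. At an $R$-interior hole, the term containing $\chi_Rh$ is therefore a smooth function $\psi(s)$. Its value and first two derivatives are $O(\sigma)R^p\|\chi_Rh\|_{C^2}$. At other holes the term is bounded by $N_i$ times this quantity.

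Since $\sigma=o(1)\sqrt J$, Lemma 1 applies with $\lambda^0=0$. The sizes sum to $o(1)$ because $h$ is a Schwartz function. The terms containing $\hat h(0)$ and $\bar\Phi_i^2$ are treated in the same way, with $R=2$.

\section{The magnetic energy}
\label{app:magnetic}

\subsection{Close pairs and the isotropic term}

Put $\chi_0(r)=\chi(6r)$. It equals 1 for $r\le1/5$ and 0 for $r\ge1/4$. We claim that, for large $C_1$,
\begin{equation}
\chi u-\chi_0U\ge u_0,
\label{close}
\end{equation}
with equality for $r\ge1/2$. It suffices to show that $u-|U|\ge u(1/2)$ for $r\le1/4$. We use $u\ge1/r-2\sqrt{\alpha/\pi}$.

For $r\le5\xi$, condition (\ref{region}) gives $1/r-|U|\ge(1-\beta)/(5\xi)\ge C_1/5$, which is enough. For $r\ge5\xi$, the bounds $Aa\le e$ and $B\xi\le e$ give $r|U|\le10e^{-4}<1/2$. This proves the claim up to a radius $r_0$ that depends only on $\alpha$. On $[r_0,1/4]$ we have $U=o(1)$ and $u\ge u(1/4)>u(1/2)$. Thus Eq.\ (\ref{close}) holds.

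The rest of the isotropic attraction, $(1-\chi_0)Ae^{-r/a}$, has norm $o(1)$. By Eq.\ (\ref{W}) its contribution is a remainder of size $o(1)$.

\subsection{Dipoles on a hexagon}

We need a local form of the Luttinger--Tisza bound.\cite{lt} On the unstrained hexagon put
\[
\Delta(t)=8-\sum_b\cos(2\theta_b-\phi-\phi'),
\]
where the sum is over the twelve bonds and $\phi,\phi'$ are the dipole angles at the ends of $b$.

\medskip\noindent{\bf Lemma 5.} {\em If $|t_0|\le\pi/4$, then $\Delta(t)\ge c\sum_vt_v^2$. Also $\Delta(0)=0$.}

\medskip\noindent{\em Proof.} For a bond along $e_j$ with dipoles $d$ and $d'$, the cosine equals $d\cdot S_jd'$, where $S_j$ is the reflection that fixes $e_j$. These reflections satisfy $S_1+S_2+S_3=0$.

Map the cube $\{0,1\}^3$ onto the hexagon by $x\mapsto\sum x_je_j$. The twelve edges go to the twelve bonds, and the center is covered twice. Regard $d$ as a function on the cube, so that $\langle d,d\rangle=8$. If $X_j$ flips the $j$th coordinate, then
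\begin{equation}
\Delta=\frac12\Big\langle d,\Big(2-\sum_jS_jX_j\Big)d\Big\rangle .
\end{equation}
The $X_j$ commute and have eigenvalues $\pm1$. Each sum $\sum_j\pm S_j$ is 0 or of the form $\pm2S_l$. Hence $\Delta\ge0$, and the null vectors are
\begin{equation}
d(x)=\sum_j(-1)^{x_j}\left[(-1)^{x_1+x_2+x_3}a_je_j+b_je_j^\perp\right].
\end{equation}

The two values at the center agree only if $b_1=b_2=b_3=b$. On the hexagon we then have
\[
d_0=\sum a_je_j,\qquad d_{\pm e_j}=2a_je_j-d_0\mp2be_j^\perp .
\]
These are unit vectors exactly when
\begin{equation}
|d_0|=1,\qquad b\,e_j^\perp\cdot d_0=0,\qquad a_j\sum_{l\ne j}a_l+2b^2=0\qquad(j=1,2,3).
\label{unit}
\end{equation}
So $b=0$, only one $a_j$ is nonzero, and $d_0=\pm e_j$. The condition $|t_0|\le\pi/4$ leaves $(a_1,a_2,a_3)=(1,0,0)$, which is $t=0$.

The linearization of Eqs.\ (\ref{unit}) at this point has only the zero solution. The Hessian of $\Delta$ at $t=0$ is therefore positive definite, and the lemma follows by compactness.

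\subsection{The dipolar sum}

Consider first the dipolar interaction multiplied by $\chi-\chi_0$. Away from irregular holes each bond belongs to four hexagons. This part of the energy therefore equals $\sum_{\rm interior}P_i$, with
\begin{equation}
P(s,t)=-\frac J4\sum_{b\in{\rm hexagon}}e^{-s_b/\xi}\cos(2\theta_b-\phi-\phi'),
\end{equation}
up to pairs of holes that are not 2-interior. Each such pair contributes $O(Be^{-1/(5\xi)})=o(1)$. By Eq.\ (\ref{count}) their total is $o(1)D$.

Write $P=-2J+J\Delta(t)/4+\tilde P$, where $\tilde P=P(s,t)-P(0,t)$. Our choice of chart ensures $|t_0|\le\pi/4$. By Lemma 5, the terms in $\Delta$ add up to at least $cD_t$.

Expand $\tilde P$ first in $s-\bar s$ at fixed $t$, and then in $t$ at $s=\bar s$. Its second derivatives in $s$ are at most $CJ\xi^{-2}e^{C\delta/\xi}$, which is $o(1)$ since $C\delta<1$. At $s=\bar s$, both $\nabla_s\tilde P$ and $\nabla_t\nabla_s\tilde P$ are $O(\sigma)$. At the same point $\tilde P$ and its first two derivatives in $t$ are $O(J\sigma/\xi)$.

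In the variables $z=(s,\sqrt J\,t)$, the gradient is thus $o(1)\sqrt J$ and the Taylor error is $o(1)|z-\bar z|^2$. By Lemma 1, $\sum\tilde P_i$ is a remainder of size $o(1)$.

Now consider the dipolar interaction multiplied by $(1-\chi)\chi_R$. It vanishes for $r<r_R=\max(5/4,R/4)$. The corresponding $\psi$ and its first two derivatives in $(s,t)$ are bounded by $J\kappa_R$, where
\[
\kappa_R=CR^p\xi^{-2}e^{-(r_R-1)/\xi}.
\]
Passing to the variables $z$ costs a factor $J^{-1/2}$ for each tilt derivative. Lemma 1 therefore applies with $\kappa=\kappa_R$, and $\sum_RR^p\kappa_R=o(1)$.

\subsection{Completion of the proof}

Combine Lemma 3, Eqs.\ (\ref{W}), (\ref{split}) and (\ref{close}), and the estimates above. Since $\mu\le1$ for large $\alpha$, we obtain
\begin{equation}
H\ge Ne_*+\tau\cdot Z+(c\mu-\kappa_1)D,\qquad |\tau|\le\kappa_1=C\|W\|+o(1).
\label{almost}
\end{equation}
It remains to remove the term $\tau\cdot Z$.

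Apply Lemma 1 to $\pm(|V_i|-\omega)$ at regular holes, choosing $\lambda^0$ and $\lambda^1$ as for Eq.\ (\ref{W}). The irregular holes contribute at most $D$. Since $\sum_i(|V_i|-\omega)=0$, we find
\begin{equation}
|\tau_A\cdot Z|\le CD .
\label{areaZ}
\end{equation}
Here $\tau_A$ is the gradient, at the stripe crystal, of the area per site of a lattice with respect to its three bond lengths. Its fourth component is zero, and $|\tau_A|\ge c$.

The vector $\tau$ is the same for all boxes. We may therefore test Eq.\ (\ref{almost}) on uniformly strained stripe crystals of density $n$ with a uniform tilt. These states have a common value $\zeta_i=\zeta$, so $Z=N\zeta$ and $D\le CN|\zeta|^2$. They form a smooth hypersurface through $\zeta=0$ with normal $\tau_A$.

On this hypersurface $H/N$ is stationary at $\zeta=0$. For the strain $\eta$ this is the definition of $\eta_*$. The other two directions are shear along the rows and tilt. Both change sign under reflection in a row, which leaves $H$ unchanged.

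Equation (\ref{almost}) then requires $\tau$ to be orthogonal to the hypersurface, so $\tau$ is a multiple of $\tau_A$. By Eq.\ (\ref{areaZ}), $|\tau\cdot Z|\le C\kappa_1D$ for every configuration. Hence
\[
H\ge Ne_*+(c\mu-C\kappa_1)D .
\]

The constants $c$ and $C$ here do not depend on $\alpha$. Use Lemma 4 to fix $\alpha$ and the splitting so that $W$ contributes at most $c\mu/4$ to $C\kappa_1$. Then take $C_1$ large. Condition (\ref{region}) implies $\xi\le1/C_1$, so Eq.\ (\ref{close}) holds and the $o(1)$ terms also contribute at most $c\mu/4$. This proves Eq.\ (\ref{main}) with $c_1=c\mu/2$. If $H=Ne_*$ then $D=0$, which gives the uniqueness statements.

\section{Loops of three holes}

Here we prove Theorem 2. Place a loop of side $r_*$ at each site of a triangular lattice of spacing $\sqrt3$. Near the origin, the periodic Coulomb potential of this lattice is $1/|x|-2M/\sqrt3+O(|x|^2)$. The constant enters once for each of the three pairs in a cell, and with weight $1/2$ for each of the three holes. Magnetic interactions between different loops are exponentially small. The energy per hole is therefore
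\begin{equation}
\frac{1-\beta}{r_*}-\sqrt3M+O(\xi^2).
\label{loop}
\end{equation}
Since $e_*=-M+o(1)$ and $(\sqrt3-1)M>1.54$, part (a) follows.

For part (b) we use units $Q=\xi=1$, so that $B=e\beta$ and $\ell$ is large. Repeating the calculation of Eq.\ (\ref{loop}) with the optimal side length gives $V_{\min}-\sqrt3M/\ell+O(\ell^{-3})$ per hole. This is below $V_{\min}$.

For the lower bound write $1/r=e^{-r/\ell}/r+(1-e^{-r/\ell})/r$. The second term has a positive Fourier transform and equals $1/\ell$ at $r=0$. The background term of the first is $-\pi n\ell N$. By Eq.\ (\ref{E}),
\begin{equation}
H\ge\sum_{\rm pairs}w(r)-CN/\ell,\qquad w(r)=\frac{e^{-r/\ell}}r-\beta e^{1-r}\ge V_{\min}-\frac1\ell .
\end{equation}

Call a pair a {\em link} if $0.9\le r\le1.1$. Call it {\em costly} if $r\le2.2$ and it is not a link. The function $re^{1-r}$ reaches its maximum value 1 only at $r=1$. Hence, for small $\beta-1$ and $1/\ell$, we have $w\ge0$ except on links, and $w\ge c$ on costly pairs.

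Let $K$ be the number of costly pairs. The counting that gave Eq.\ (\ref{count}) shows that the holes within distance $2.2$ of a costly pair carry at most $CK$ links.

Among any four points in the plane, the largest distance is at least $\sqrt2$ times the smallest. So four holes cannot all be linked to one another. It follows that a hole farther than $2.2$ from every costly pair either has at most one link, or belongs to a triangle of links that has no further links.

Let $N'$ be the number of holes outside such triangles. The total number of links is then at most $N-N'/2+CK$. Choose $\beta_1-1$ and $1/\ell$ so small that $C(|V_{\min}|+1/\ell)\le c$. The terms in $K$ then have a nonnegative sum, and
\begin{equation}
H\ge NV_{\min}+\frac12|V_{\min}|N'-CN/\ell .
\end{equation}
Since $|V_{\min}|\ge\beta-1$, part (b) follows.

\end{document}
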